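# Pathwise transfer of sharp Brownian inequalities to arbitrary martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Brownian inequalities which are convex in time hold for all martingales, with unchanged constants, if time is measured by $V=\frac13[X]+\frac23\langle X\rangle$. No symmetry and no bound on the jumps is needed. The proof rests on one deterministic identity. We obtain the optimal constants in Burkholder's inequalities for $V$, in both directions and for every $p>0$, and sharp Burkholder–Davis–Gundy inequalities. No other convex combination of the two brackets has the Brownian constants. The same identity gives Bobkov's Gaussian isoperimetric inequality, with its sharp constant, on every product probability space.

*Keywords:* Burkholder–Davis–Gundy; optimal constants; pathwise hedging; Gaussian isoperimetry.

## 1. Introduction

This paper compares general martingales with Brownian motion. For a real martingale $(X_n)_{n=0}^N$, always with $X_0=0$, put $d_k=X_{k+1}-X_k$, $s_k=\mathbb E[d_k^2\mid\mathcal F_k]$ and

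$$X_n^*=\max_{k\le n}|X_k|,\qquad [X]_n=\sum_{k<n}d_k^2,\qquad \langle X\rangle_n=\sum_{k<n}s_k,\qquad V_n=\tfrac13[X]_n+\tfrac23\langle X\rangle_n .$$

Throughout, $B$ is a standard Brownian motion and $\tau$ ranges over its bounded stopping times. Let $\nu_p$ be the smallest positive zero of $\chi_p(y)={}_1F_1(-\frac p2;\frac12;\frac{y^2}2)$, and let $z_p$ be the largest zero of the parabolic cylinder function $D_p$. Davis [8] proved that the inequalities

$$\|B_\tau\|_p\le\nu_p\|\sqrt\tau\|_p\quad(0<p\le2),\qquad \nu_p\|\sqrt\tau\|_p\le\|B_\tau\|_p\le z_p\|\sqrt\tau\|_p\quad(p\ge2)\tag{1.1}$$

hold and are sharp. We write $\beta_p$ for the best constant in $\|B_\tau^*\|_p\le\beta_p\|\sqrt\tau\|_p$.

**Theorem 1.1.** *Every martingale satisfies*

$$\|X_N\|_p\le C_p\|\sqrt{V_N}\|_p,\qquad C_p=\begin{cases}\nu_p,&0<p\le2,\\ \sqrt3,&2<p<3,\\ z_p,&3\le p<\infty,\end{cases}\tag{1.2}$$

$$\|X_N^*\|_p\le\beta_p\|\sqrt{V_N}\|_p,\qquad 0<p\le2,\tag{1.3}$$

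$$\|\sqrt{V_N}\|_p\le\nu_p^{-1}\|X_N\|_p\le\nu_p^{-1}\|X_N^*\|_p,\qquad 2\le p<\infty.\tag{1.4}$$

*All constants are optimal, in (1.4) both for $X_N$ and for $X_N^*$. For $p<2$, neither bound in (1.4) holds with a finite constant.*

For comparison, the best constant in (1.2) at $p=1$ is $2$ if $V$ is replaced by $[X]$ (see [16]) and $\sqrt2$ if it is replaced by $\langle X\rangle$ (see [20]). For $V$ it is the Brownian value $\nu_1=1.3069\ldots$. For large $p$ the best constant for $[X]$ is $p-1$ (see [6]), whereas $z_p\sim2\sqrt p$.

**Trajectorial inequalities.** Behind Theorem 1.1 lies a statement about sequences of real numbers.

**Theorem 1.2.** *Let $J$ be an interval and let $W\in C^2(J\times[0,\infty))$ satisfy*

$$W_{xx}+2W_t\le0,\qquad W_{tt}\ge0.\tag{H}$$

*Given $x_0,\dots,x_N\in J$ and $s_0,\dots,s_{N-1}\ge0$, put $d_k=x_{k+1}-x_k$, $v_n=\sum_{k<n}(\frac13d_k^2+\frac23s_k)$ and $t_k=v_k+\frac23s_k$. Then*

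$$W(x_N,v_N)\le W(x_0,0)+\sum_{k<N}W_x(x_k,t_k)\,d_k-\frac23\sum_{k<N}W_t(x_k,t_k)\,(d_k^2-s_k).\tag{1.5}$$

The first sum is the gain from trading the asset $x$. The second comes from trading one-period variance swaps with strikes $s_k$. Along a martingale, each summand has conditional mean zero. Applying this to the value function of an optimal stopping problem gives a general principle.

**Theorem 1.3.** *Let $F(x,m,t)$ be continuous on $\mathbb R\times[0,\infty)^2$, nondecreasing in $m$ and convex in $t$. Put*

$$U(x,m,t)=\sup_\tau\mathbb E\,F\Big(x+B_\tau,\ m\vee\max_{u\le\tau}|x+B_u|,\ t+\tau\Big),$$

*and suppose that $|F|+|U|\le C(1+|x|+m+\sqrt t)^r$ for some $r\ge2$. Then*

$$\sup_X\mathbb E\,F(X_N,X_N^*,V_N)=\sup_\tau\mathbb E\,F(B_\tau,B_\tau^*,\tau),$$

*where $X$ ranges over all martingales in $L^r$ of any finite length.*

The weights in $V$ are forced. Write $V^\theta=\theta[X]+(1-\theta)\langle X\rangle$.

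**Theorem 1.4.** *Let $\theta\in[0,1]$, $\theta\ne\frac13$ and $p\ne2$. Each inequality in (1.1) fails for some martingale when $(B_\tau,\tau)$ is replaced by $(X_N,V_N^\theta)$.*

Finally, on a product of $n$ arbitrary probability spaces, let $\mathbb E_i$ and $\operatorname{Var}_i$ denote mean and variance in the $i$-th coordinate. Set

$$\Gamma(f)=\sum_{i=1}^n\Gamma_i(f),\qquad \Gamma_i(f)=\tfrac13(f-\mathbb E_if)^2+\tfrac23\operatorname{Var}_if .$$

Let $I=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function.

**Theorem 1.5.** *On every product probability space,*

$$I(\mathbb Ef)\le\mathbb E\sqrt{I(f)^2+\Gamma(f)},\qquad \mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef\le\frac12\,\mathbb E\frac{\Gamma(f)}f .$$

*Here $0\le f\le1$ in the first inequality, and $f$ is bounded away from $0$ and $\infty$ in the second. On no nontrivial space can $\Gamma$ be replaced by $c\,\Gamma$ with $c<1$.*

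The classical problem of optimal constants, recalled in [2], concerns $[X]$ itself. We do not determine those constants. We also do not evaluate $\beta_p$. For $p>2$, our results and Doob's inequality only place the best constant in (1.3) between $C_p$ and $\frac p{p-1}C_p$.

Section 2 reviews earlier work, and Section 3 motivates the choice of $V$. Theorems 1.2 and 1.3 are proved in Sections 4 and 5, Theorem 1.1 in Section 6, and Theorems 1.4 and 1.5 in Sections 7 and 8.

## 2. History of the problem

Proving martingale inequalities by hedging goes back to Hobson [11]. Bouchard and Nutz [5] showed that in discrete time such proofs exist in great generality. Beiglböck and Siorpaes [2], whose paper is our starting point, gave explicit hedges for the Burkholder–Davis–Gundy inequalities, with constants that are not optimal.

Sharp inequalities for $[X]$ were found by Burkholder [6, 7] and Osękowski [16], and for $\langle X\rangle$ by Wang [20]. Jumps make the constants worse. For instance, the best constant in $\mathbb E\sqrt{[X]}\le C\,\mathbb EX^*$ is $\sqrt3$ in general [7] and about $1.27267$ for continuous martingales [17]. Recently D'Emilio [10] obtained constants of Davis' type for a pair of martingales under subordination of predictable brackets.

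For *conditionally symmetric* martingales, Davis [8] and Wang [19] proved (1.2) for $p\le2$ and $p\ge3$, and (1.4), with $[X]$ in place of $V$. Their real-valued results are contained in Theorem 1.1: after adjoining $|d_k|$ to $\mathcal F_k$, one has $V=[X]$. The use of convexity in time to pass from the heat inequality to a symmetric step $\pm d$ comes from this work; see also Barthe and Maurey [1] and Ivanisvili, Nazarov and Volberg [12].

The bracket $V$ is not new. Delyon [9] proved that $\exp(\lambda X-\lambda^2V/2)$ is a supermartingale, which corresponds to $W=e^{\lambda x-\lambda^2t/2}$ in (1.5). Earlier, Mykland [14] met the same weights in the study of asymptotic expansions. He embedded a martingale in a continuous one and computed the conditional cumulants of the new quadratic variation. Such an embedding, combined with Jensen's inequality, offers another route to Theorem 1.3. We have not found this consequence in the literature. Our proof uses no embedding and also produces the hedge. The case $p>2$ of (1.2) lies outside Theorem 1.3, since its payoff is concave in time.

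On the uniform cube, $\Gamma(f)$ is the usual squared gradient, and the first inequality of Theorem 1.5 is Bobkov's [3]. Bobkov and Götze [4] treat nonuniform product measures with other gradients. Section 8 uses a condition of Ivanisvili and Volberg [13] from Gauss space.

## 3. Heuristics for the choice of the bracket

This section is motivation only. Let $W_{xx}+2W_t=0$, and let $\xi$ be a small centred increment with variance $s$. Since $W_{xxx}=-2W_{xt}$, Taylor's formula gives

$$\mathbb E\,W\big(x+\xi,\ t+\theta\xi^2+(1-\theta)s\big)-W(x,t)\approx\big(\theta-\tfrac13\big)W_{xt}\,\mathbb E\xi^3 .$$

For $\theta\ne\frac13$, a martingale can choose the sign of its skewness and do better than Brownian motion. For $\theta=\frac13$ this opportunity disappears. The next term is a negative multiple of $W_{tt}$, which suggests condition (H).

Large jumps suggest the same weights. If $B$ leaves $(-a,b)$ through $b$, its conditional mean exit time is $\frac13b^2+\frac23ab$, and $ab$ is the variance of the exit position.

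To control a jump of arbitrary size, we integrate along a curve from $(x,t)$ to $(x+d,t+d^2/3)$. We choose the curve so that the terms containing $W_{xt}$, which has no sign, become part of an exact derivative.

## 4. The pathwise inequality

**Lemma 4.1.** *Let $W\in C^2(J\times[0,\infty))$, let $x,x+d\in J$ and $t\ge0$. Put $\pi(u)=\big(x+ud,\ t+\frac13u(2-u)d^2\big)$. Then*

$$\begin{aligned}W\big(x+d,t+\tfrac13d^2\big)={}&W(x,t)+d\,W_x(x,t)-\tfrac23d^2\,W_t(x,t)\\&+d^2\int_0^1(1-u)\Big[W_{xx}+2W_t-\tfrac49(1-u)^2d^2\,W_{tt}\Big](\pi(u))\,du.\end{aligned}\tag{4.1}$$

*Proof.* Let $\zeta=W\circ\pi$ and $\eta=W_t\circ\pi$. With all derivatives of $W$ evaluated at $\pi(u)$,

$$\zeta''=d^2W_{xx}+\tfrac43(1-u)d^3W_{xt}+\tfrac49(1-u)^2d^4W_{tt}-\tfrac23d^2W_t,\qquad \eta'=d\,W_{xt}+\tfrac23(1-u)d^2W_{tt}.$$

Eliminating $W_{xt}$ gives

$$(1-u)\zeta''=d^2(1-u)\Big[W_{xx}+2W_t-\tfrac49(1-u)^2d^2W_{tt}\Big]+\tfrac43d^2\big((1-u)^2\eta\big)'.$$

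Insert this into $\zeta(1)=\zeta(0)+\zeta'(0)+\int_0^1(1-u)\zeta''\,du$. The last term contributes $-\frac43d^2W_t(x,t)$, while $\zeta'(0)=d\,W_x(x,t)+\frac23d^2W_t(x,t)$. ∎

*Proof of Theorem 1.2.* Let $s\ge0$ and $\bar t=t+\frac23s$. Convexity gives $W(x,\bar t)\le W(x,t)+\frac23s\,W_t(x,\bar t)$. Apply (4.1) at $(x,\bar t)$. Its integrand is nonpositive by (H), so

$$W\big(x+d,\ t+\tfrac13d^2+\tfrac23s\big)\le W(x,t)+a\,d+b\,(d^2-s),\tag{4.2}$$

where $a=W_x(x,\bar t)$ and $b=-\frac23W_t(x,\bar t)$. Summing over the steps gives (1.5). ∎

The functions we need are not always smooth. Call $W:\mathbb R\times[0,\infty)\to\mathbb R$ *admissible* if it is a pointwise limit of a sequence of $C^2$ functions satisfying (H).

**Lemma 4.2.** *Let $W$ be admissible. For every $(x,t)$ and $s>0$ there are $a,b\in\mathbb R$ such that (4.2) holds for all $d$. Consequently*

$$\mathbb E\,W\big(x+\xi,\ t+\tfrac13\xi^2+\tfrac23s\big)\le W(x,t)\tag{4.3}$$

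*for every centred $\xi$ with variance $s<\infty$.*

*Proof.* Let $a_j,b_j$ be the coefficients in (4.2) for the approximating functions. Taking $d=0$ shows that $b_j$ is bounded above. Taking $d=\pm2\sqrt s$ shows that both sequences $\pm2\sqrt s\,a_j+3s\,b_j$ are bounded below. Hence $(a_j,b_j)$ is bounded, and we pass to a convergent subsequence. Integration gives (4.3), the case $s=0$ being trivial. ∎

If $W$ satisfies (4.3) and $W(X_n,V_n)$ is integrable, then it is a supermartingale: apply (4.3) to the conditional law of $d_n$ given $\mathcal F_n$.

## 5. Transfer from Brownian motion

We first record that the Brownian constants can never be improved.

**Lemma 5.1.** *For every $\tau$ there is a sequence of martingales along which $(X_N,X_N^*,V_N)\to(B_\tau,B_\tau^*,\tau)$ in every $L^q$, $q<\infty$.*

*Proof.* Let $\tau_\delta=\delta\lceil\tau/\delta\rceil$ and $X_k=B_{\tau_\delta\wedge k\delta}$ for $k\le N=\lceil\|\tau\|_\infty/\delta\rceil$. Then $\langle X\rangle_N=\tau_\delta$ and $\mathbb E([X]_N-\tau_\delta)^2=2\delta\,\mathbb E\tau_\delta$. Together with path continuity, this gives convergence in probability as $\delta\to0$. All moments stay bounded. ∎

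*Proof of Theorem 1.3.* Lemma 5.1 gives "$\ge$". For the converse, fix $m$. We show that $W(x,t)=U(x,m,t)$ is admissible.

The function $U$ is a supremum of continuous functions which are nondecreasing in $m$ and convex in $t$. It therefore has these two properties and is lower semicontinuous. By Lindelöf's theorem, countably many stopping times $\tau_1,\tau_2,\dots$ give the same supremum at every point.

Run $B$ for a time $u$, and then use whichever of $\tau_1,\dots,\tau_j$ is best at the point reached. This defines a bounded stopping time. Letting $j\to\infty$ and using monotonicity in $m$, we get

$$\mathbb E\,W(x+B_u,t+u)\le W(x,t),\qquad u\ge0.\tag{5.1}$$

Let $\rho_\varepsilon$ be a smooth probability density with compact support in $(0,\varepsilon)$, and set

$$W_\varepsilon(x,t)=\int\rho_\varepsilon(u)\,\mathbb E\,W(x+B_u,t+u)\,du .$$

This is a convolution with a smooth, rapidly decaying kernel. Hence $W_\varepsilon$ is smooth and its derivatives grow polynomially. It inherits convexity in $t$ and (5.1). Differentiating (5.1) for $W_\varepsilon$ at $u=0$ shows that $W_\varepsilon$ satisfies (H).

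Moreover, $W_\varepsilon\le W$ by (5.1). Lower semicontinuity, the growth bound and Fatou's lemma give $\liminf_{\varepsilon\to0}W_\varepsilon\ge W$. Thus $W$ is admissible.

By definition $U(x,m,t)=U(x,m\vee|x|,t)$, so

$$U(X_{n+1},X_{n+1}^*,V_{n+1})=U(X_{n+1},X_n^*,V_{n+1}).$$

For $X$ in $L^r$ these variables are integrable. Lemma 4.2, applied conditionally with $m=X_n^*$, shows that $U(X_n,X_n^*,V_n)$ is a supermartingale. Since $F\le U$, we obtain $\mathbb E\,F(X_N,X_N^*,V_N)\le U(0,0,0)$. ∎

Summing (4.2) instead gives the deterministic form of the theorem. For all paths with $x_0=0$ and all $s_k>0$,

$$F(x_N,x_N^*,v_N)\le U(0,0,0)+\sum_{k<N}a_kd_k+\sum_{k<N}b_k(d_k^2-s_k),$$

where $a_k,b_k$ depend only on $x_0,\dots,x_k$ and $s_0,\dots,s_k$.

## 6. Sharp Burkholder–Davis–Gundy inequalities

We now prove Theorem 1.1.

### 6.1. Payoffs which are convex in time

Consider the payoffs

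$$\begin{aligned}F&=|x|^p-Kt^{p/2}&&(p\le2,\ K>\nu_p^p),\\F&=m^p-Kt^{p/2}&&(p\le2,\ K>\beta_p^p),\\F&=t^{p/2}-K|x|^p&&(p\ge2,\ K>\nu_p^{-p}).\end{aligned}$$

For $q,\varepsilon>0$ there is $C$ with $(a+b)^q\le Ca^q+(1+\varepsilon)b^q$ for all $a,b\ge0$. Combining this with (1.1), or with the definition of $\beta_p$, gives in each case

$$F\le U\le C(|x|+m+\sqrt t)^p.$$

So Theorem 1.3 applies with $r=p\vee2$, and $U(0,0,0)=0$. Let $K$ decrease to its critical value. This proves (1.4). For square integrable $X$ it also proves (1.3), and (1.2) for $p\le2$.

To remove square integrability, assume $V_N<\infty$ almost surely and stop $X$ at the first $n$ with $\langle X\rangle_{n+1}>L$. The stopped martingale is in $L^2$ and has a smaller bracket. Let $L\to\infty$ and use Fatou's lemma.

It remains to prove (1.2) for $p>2$. We may assume $\mathbb EV_N^{p/2}<\infty$, so that $X$ is in $L^p$. It suffices to find $W$ satisfying (4.3) and, for some constants $C,\kappa>0$,

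$$|W(x,t)|\le C(|x|^p+t^{p/2}),\qquad |x|^p-C_p^p\,t^{p/2}\le\kappa\,W(x,t).\tag{6.1}$$

We shall use the convexity inequality

$$|x|^p-y^{p/2}\le\tfrac p2|x|^{p-2}(x^2-y),\qquad y\ge0.\tag{6.2}$$

### 6.2. The range $p\ge3$

Let $\psi_q(y)=e^{y^2/4}D_q(y)$. For real $q$ we have the standard relations [15, Chapter 12]

$$\psi_q'=q\psi_{q-1},\qquad \psi_q=y\psi_{q-1}-(q-1)\psi_{q-2},\qquad \psi_q(y)\sim y^q\quad(y\to\infty).$$

They imply $\psi_{q-1}(y)=e^{y^2/2}\int_y^\infty e^{-u^2/2}\psi_q(u)\,du$. Write $z=z_p>0$. Since $\psi_p>0$ on $(z,\infty)$, the functions $\psi_{p-1},\dots,\psi_{p-4}$ are positive on $[z,\infty)$. Three applications of the recurrence at $z$ give

$$(p-1)(p-2)(p-3)\,\psi_{p-4}(z)=z\,(z^2-2p+3)\,\psi_{p-1}(z).$$

Hence $z^2\ge2p-3$.

We take Davis' function on $|x|\ge z\sqrt t$ and continue it linearly in time:

$$W(x,t)=\begin{cases}H(x,t):=t^{p/2}\psi_p(|x|/\sqrt t),&|x|\ge z\sqrt t,\\ L(x,t):=c\,|x|^{p-2}(x^2-z^2t),&|x|\le z\sqrt t.\end{cases}$$

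Here $H(x,0)=|x|^p$ and $c=p\,\psi_{p-1}(z)/(2z^{p-1})>0$. On the curve $|x|=z\sqrt t$, both pieces vanish and have the same $x$-derivative. Their gradients therefore agree there.

In the first region $H_{xx}+2H_t=0$, and

$$H_{tt}=\tfrac14p(p-1)(p-2)(p-3)\,t^{p/2-2}\,\psi_{p-4}(|x|/\sqrt t)\ge0.$$

In the second region $L_{tt}=0$, and for $x\ne0$,

$$\tfrac12L_{xx}+L_t=c|x|^{p-2}\Big[\tfrac{p(p-1)}2-z^2-\tfrac{(p-2)(p-3)}2\,\tfrac{z^2t}{x^2}\Big]\le c|x|^{p-2}(2p-3-z^2)\le0.$$

At $x=0$, the function $L$ is $C^1$ if $p>3$ and has a concave kink if $p=3$.

So $W$ is continuous, is convex in $t$, and satisfies $W_{xx}+2W_t\le0$ as a distribution on $\{t>0\}$. Mollifying with kernels that average over later times shows that $W$ is admissible. Lemma 4.2 gives (4.3).

Finally, $W\ge L$ everywhere, because $L(x,\cdot)$ is a tangent line of the convex function $W(x,\cdot)$. Thus (6.2) yields (6.1) with $\kappa=p/(2c)$.

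### 6.3. The range $2<p<3$

Here we verify (4.3) directly. Put $\gamma=p-2\in(0,1)$ and

$$w(x,t)=(|x|\vee\sqrt t)^\gamma,\qquad W(x,t)=w(x,t)\,(x^2-3t).$$

Then (6.1) holds with $\kappa=p/2$. For $x^2\ge t$ this is (6.2). For $x^2<t$, use $|x|^p-(3t)^{p/2}\le(3t)^{\gamma/2}(x^2-3t)$ and $3^{\gamma/2}\ge1+\gamma/2=p/2$.

To prove (4.3), assume by symmetry that $x\ge0$. Set

$$\bar t=t+\tfrac23s,\qquad w_0=w(x,t),\qquad w_1=w\big(x+\xi,\bar t+\tfrac13\xi^2\big),$$

$$Z=(x+\xi)^2-3\big(\bar t+\tfrac13\xi^2\big)=x^2-3\bar t+2x\xi .$$

Since $\mathbb EZ=x^2-3t-2s$, inequality (4.3) is equivalent to

$$\mathbb E[(w_1-w_0)Z]\le2s\,w_0.\tag{6.3}$$

Note that $w_1=|x+\xi|^\gamma$ whenever $Z\ge0$.

*Case I* $[\bar t\ge x^2]$. Here $w_1\ge\bar t^{\gamma/2}\ge w_0$ and $Z\le2x\xi$. So $(w_1-w_0)Z$ can be positive only if $Z$, $x$ and $\xi$ are all positive. In that event

$$w_1-w_0\le(x+\xi)^\gamma-x^\gamma\le x^{\gamma-1}\xi .$$

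Hence $(w_1-w_0)Z\le2x^\gamma\xi^2\le2w_0\xi^2$ always, and (6.3) follows.

*Case II* $[\bar t<x^2]$. By scaling take $x=1$. Then $w_0=1$ and $Z=2(\xi-\alpha)$, where $\alpha=(3\bar t-1)/2\in[-\frac12,1)$. With $D=1+\gamma\xi-w_1$,

$$\tfrac12(w_1-1)Z=\gamma\xi^2-\gamma\alpha\xi+D(\alpha-\xi).$$

It therefore suffices to prove the pointwise bound

$$D(\alpha-\xi)\le(1-\gamma)\xi^2.\tag{6.4}$$

For $b\in[\frac12,1]$ we have $\gamma b^{\gamma-1}\le\gamma2^{1-\gamma}\le\gamma(2-\gamma)\le1$. So for $y\ge-\frac12$, Taylor's formula gives

$$\begin{aligned}1+\gamma y-(1+y)^\gamma&=\gamma(1-\gamma)y^2\int_0^1(1-u)(1+uy)^{\gamma-2}\,du\\&\le(1-\gamma)y^2\int_0^1\frac{1-u}{1-u/2}\,du\le\tfrac23(1-\gamma)y^2,\end{aligned}\tag{6.5}$$

the last integral being $2-2\log2$. There are four possibilities.

* *$\xi\ge\alpha$.* Then $w_1=(1+\xi)^\gamma$, so $D\ge0$ and the left side of (6.4) is nonpositive.
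* *$-\frac12\le\xi<\alpha$.* Then $w_1\ge(1+\xi)^\gamma$ and $\alpha-\xi\le\frac32$, so (6.5) gives (6.4).
* *$\xi<-\frac12$ and $\alpha\le0$.* Then $w_1\ge1+\xi$, so $D\le(1-\gamma)|\xi|$. Also $0<\alpha-\xi\le|\xi|$.
* *$\xi<-\frac12$ and $\alpha>0$.* Then $\bar t>\frac13$, so $w_1\ge2^{-\gamma}$. By (6.5) at $y=-\frac12$, we get $D\le(1-\gamma)/6$. Also $0<\alpha-\xi\le1+|\xi|\le6\xi^2$.

This proves (6.4) and completes the proof of (1.2).

### 6.4. Optimality

By Lemma 5.1, no constant can be smaller than its Brownian counterpart. This settles (1.3), the first bound in (1.4), and (1.2) outside $2<p<3$.

Next let $X_1=\pm1$ with probability $\varepsilon/2$ each, and $X_1=0$ otherwise. Then

$$\frac{\mathbb EV_1^{p/2}}{\mathbb E|X_1|^p}=\Big(\frac{1+2\varepsilon}3\Big)^{p/2}+\frac{1-\varepsilon}\varepsilon\Big(\frac{2\varepsilon}3\Big)^{p/2}.$$

As $\varepsilon\to0$, this tends to $3^{-p/2}$ for $p>2$ and to infinity for $p<2$. So $\sqrt3$ is optimal in (1.2), and (1.4) has no analogue for $p<2$.

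For the maximal bound in (1.4) we use Shepp's stopping time [18], $T=\inf\{t:|B_t|=\nu_p\sqrt{1+t}\}$. The local martingale $(1+t)^{p/2}\chi_p(B_t/\sqrt{1+t})$ starts at $1$, vanishes at $T$, and is bounded by $C(1+T)^{p/2}$ until then. By optional stopping, $\mathbb ET^{p/2}$ cannot be finite. Since $B^*_{T\wedge n}\le\nu_p\sqrt{1+T\wedge n}$, it follows that

$$\limsup_{n\to\infty}\frac{\|B^*_{T\wedge n}\|_p}{\|\sqrt{T\wedge n}\|_p}\le\nu_p .$$

Lemma 5.1 now finishes the proof of Theorem 1.1. ∎

## 7. Uniqueness of the weights

*Proof of Theorem 1.4.* Write the inequality in question as $\mathbb E\,G(X_N,V_N^\theta)\le0$, where

$$G(x,t)=\pm\big(|x|^p-c^pt^{p/2}\big),\qquad c\in\{\nu_p,z_p\}.$$

Put $h=\chi_p$ and $J=(-c,c)$ if $c=\nu_p$. Put $h=\psi_p$ and $J=(c,\infty)$ if $c=z_p$. In both cases $h''-yh'+ph=0$, and $h$ is positive on $J$ with simple zeros at the finite endpoints. The ratio $G(\cdot,1)/h$ is bounded on $J$.

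Suppose the inequality holds for all martingales. Define

$$u(x,t)=\sup\mathbb E\,G(x+X_N,\ t+V_N^\theta),$$

the supremum being over martingales on finite probability spaces. Then $u$ is lower semicontinuous, $u\ge G$ and $u(0,0)=0$. By scaling, $u(x,t)=t^{p/2}\varphi(x/\sqrt t)$ for $t>0$. Concatenating martingales gives

$$\mathbb E\,u\big(x+\xi,\ t+\theta\xi^2+(1-\theta)\mathbb E\xi^2\big)\le u(x,t)\tag{7.1}$$

for every centred two-valued $\xi$.

*Step 1: a differential inequality.* Apply (7.1) $n$ times with $\xi=\pm n^{-1/2}$, starting at $(0,0)$. This gives $\mathbb E\varphi(S_n/\sqrt n)\le0$ for a simple random walk $S$. The function $\varphi-G(\cdot,1)$ is nonnegative and lower semicontinuous. By the central limit theorem and Fatou's lemma, it is integrable for the Gaussian measure.

So $u$ is locally integrable on $\{t>0\}$. Taking $\xi=\pm\varepsilon$ in (7.1), dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we get $u_{xx}+2u_t\le0$ in distributions. Equivalently,

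$$\varphi''-y\varphi'+p\varphi\le0.\tag{7.2}$$

Thus $(e^{-y^2/2}\varphi')'$ is bounded above by a locally integrable function. Hence $\varphi$ agrees almost everywhere with a continuous function $\tilde\varphi$ whose one-sided derivatives satisfy $\tilde\varphi'(y-)\ge\tilde\varphi'(y+)$.

*Step 2: identification of $\tilde\varphi$.* On $J$, inequality (7.2) reads $\big(e^{-y^2/2}h^2(\tilde\varphi/h)'\big)'\le0$. So $\tilde\varphi/h$ is a concave function of the variable

$$\sigma(y)=\int^ye^{v^2/2}h(v)^{-2}\,dv,$$

which maps $J$ onto $\mathbb R$. This concave function is bounded below, hence constant. Therefore $\tilde\varphi=\lambda h$ on $J$.

At $c$, the function $\tilde\varphi$ touches $G(\cdot,1)$ from above. It has no convex kink, so $\lambda h'(c)=G_x(c,1)\ne0$. Thus $\lambda\ne0$.

*Step 3: a skewed step.* Let $H(x,t)=\lambda t^{p/2}h(x/\sqrt t)$ on the region $\{x/\sqrt t\in J\}$. It equals $u$ almost everywhere there. By continuity it satisfies (7.1) whenever the three points involved lie in this region.

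Take $\xi=\varepsilon\zeta$, where $\zeta$ is centred and two-valued with $\mathbb E\zeta^3\ne0$. Since $H_{xx}+2H_t=0$, Taylor's formula turns (7.1) into

$$\big(\theta-\tfrac13\big)\,\varepsilon^3\,\mathbb E\zeta^3\,H_{xt}+O(\varepsilon^4)\le0 .$$

Both signs of $\varepsilon$ are allowed, so $H_{xxx}=-2H_{xt}=0$. Hence $h$ is a polynomial of degree at most two. A nonzero polynomial solution of $h''-yh'+ph=0$ has degree $p$. As $p\ne2$, this forces $p=1$ and $h=\chi_1$. But $\chi_1$ is even and cannot have degree one. ∎

## 8. Gaussian isoperimetry for product measures

Ivanisvili and Volberg [13] showed that the condition

$$\begin{pmatrix}M_{xx}+M_y/y&M_{xy}\\M_{xy}&M_{yy}\end{pmatrix}\le0\qquad(y>0)\tag{8.1}$$

implies $\mathbb E\,M(f,|\nabla f|)\le M(\mathbb Ef,0)$ in Gauss space. With convexity in $y^2$, it does so on every product space.

**Theorem 8.1.** *Let $J$ be a compact interval and let $W\in C^2(J\times[0,\infty))$. Suppose that $W_{tt}\ge0$ and that $M(x,y)=W(x,y^2)$ satisfies (8.1). Then every measurable $J$-valued function $f$ on a product probability space satisfies*

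$$\mathbb E\,W(f,\Gamma(f))\le W(\mathbb Ef,0).$$

*Proof.* Since $M_{yy}=2W_t+4y^2W_{tt}\le0$, we have $W_t\le0$. Hence $M_y\le0$ for $y\ge0$.

Let $\ell$ be an affine function with slope $\lambda$, and put $\tilde W(x,t)=W(x,\ell(x)^2+t)$. Write $\rho=\sqrt{\ell^2+t}$ and $\mu=\lambda\ell/\rho$. For $\rho>0$, with derivatives of $M$ taken at $(x,\rho)$,

$$\tilde W_{xx}+2\tilde W_t=\Big(M_{xx}+\frac{M_y}\rho\Big)+2\mu M_{xy}+\mu^2M_{yy}+\frac{\lambda^2t}{\rho^3}M_y\le0 .$$

By continuity, $\tilde W$ satisfies (H) everywhere. Choose $\ell$ with $\ell(x)=y$ and $\ell(x+d)=y+e$. Then (4.2) for $\tilde W$ at $t=0$ becomes

$$W\big(x+d,\ (y+e)^2+\tfrac13d^2+\tfrac23s\big)\le W(x,y^2)+W_x\,d+2yW_t\,e-\tfrac23W_t\,(d^2-s).\tag{8.2}$$

The derivatives are evaluated at $(x,y^2+\frac23s)$, so they do not depend on $d$ or $e$. The case $d=0$ follows by continuity.

We now tensorize as in [3]. Put $g=\mathbb E_nf$ and $Y=\big(\sum_{i<n}\Gamma_i(f)\big)^{1/2}$. Use (8.2) with

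$$x=g,\qquad d=f-g,\qquad y=\mathbb E_nY,\qquad e=Y-y,\qquad s=\operatorname{Var}_nf .$$

Integrating the last coordinate gives $\mathbb E_nW(f,\Gamma(f))\le W\big(g,(\mathbb E_nY)^2\big)$.

At each point, $\big(\sum_{i<n}\Gamma_i(\cdot)\big)^{1/2}$ is the Hilbert space norm of a linear expression which commutes with $\mathbb E_n$. Minkowski's inequality therefore gives $\sqrt{\Gamma(g)}\le\mathbb E_nY$. Since $W_t\le0$,

$$\mathbb E_nW(f,\Gamma(f))\le W(g,\Gamma(g)),$$

and induction on $n$ completes the proof. ∎

*Proof of Theorem 1.5.* As in [13], take $W=-\sqrt{I(x)^2+t}$ and $W=x\log x-t/(2x)$. Both are convex in $t$. Using $II''=-1$, the matrices in (8.1) are

$$-\frac1{(I^2+y^2)^{3/2}}\begin{pmatrix}I'^2y^2&-II'y\\-II'y&I^2\end{pmatrix}\qquad\text{and}\qquad-\frac1{x^3}\begin{pmatrix}y^2&-xy\\-xy&x^2\end{pmatrix}.$$

Both are negative semidefinite, so Theorem 8.1 applies. In the first case we apply it to $\varepsilon+(1-2\varepsilon)f$ and let $\varepsilon\to0$.

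For optimality, take $f=\frac12+\varepsilon\phi$, where $\phi$ is a bounded centred function of one coordinate with positive variance. Then $\mathbb E\,\Gamma(f)=\operatorname{Var}f$. If $\Gamma$ is replaced by $c\,\Gamma$, comparing the terms of order $\varepsilon^2$ in either inequality gives $c\ge1$. ∎
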